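\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{corllr}{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\trind}{trind}
\DeclareMathOperator{\trInd}{trInd}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Cell-like maps and countable-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hereditary shape equivalences do not preserve countable-dimensionality.
We construct a compact absolute retract, locally finite-dimensional outside a
Cantor set, and a cell-like map of it onto an absolute retract which is not
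countable-dimensional. It is also shown that a hereditary shape equivalence can
raise the transfinite inductive dimension from $\omega$ to any larger countable ordinal.
\end{abstract}

\maketitle

\section{Introduction}

A surjective map $f\colon X\to Y$ of compacta is \emph{cell-like} if its point
inverses have trivial shape. It is a \emph{hereditary shape equivalence} if
$f^{-1}(F)\to F$ is a shape equivalence for every closed $F\subset Y$.
Cell-like maps can raise dimension \cite{dr}. Kozlowski proved that hereditary
shape equivalences cannot, and that every cell-like map between compact
$ANR$'s is a hereditary shape equivalence (see \cite{an1}). Ancel \cite{an1},
\cite{an2} extended this theory to $C$-spaces: a cell-like map defined on a
$C$-compactum is a hereditary shape equivalence exactly when its image is a
$C$-space.

Between the finite-dimensional spaces and the $C$-spaces lie the
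\emph{countable-dimensional} ones, that is, the countable unions of
finite-dimensional subspaces. If the subspaces can be taken closed, the space is
\emph{strongly countable-dimensional}. Is the image of a countable-dimensional
compactum under a hereditary shape equivalence countable-dimensional? This
question goes back to Henderson, Kozlowski and Walsh in the 1980's (see \cite{dm}),
and to our knowledge it has remained open.

A compactum is countable-dimensional if and only if its transfinite inductive
dimensions $\trind$ and $\trInd$ are defined. The closest earlier result is due to
Dijkstra \cite{di}, who found a hereditary shape equivalence raising the
transfinite dimension from $\omega$ to $\omega+1$. Dijkstra and Mogilski \cite{dm}
related the question to the size of the possible increase; we refer to
these two papers for the history, including the case of strong
countable-dimensionality. Chigogidze and Valov \cite[Theorem 3.6]{cv} showed that
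strongly countable-dimensional spaces, countable-dimensional spaces and
$C$-spaces have the same metrizable absolute neighborhood extensors. So the
question cannot be settled by describing countable-dimensionality as an
extension property, in the way spheres describe finite dimension.

We answer it in the negative. The complete statements are
Theorems \ref{T:main} and \ref{T:ord} and Corollary \ref{C:ord}.

\begin{thrm}
There is a cell-like map $q\colon A\to B$ between compact absolute retracts such that
$A$ is strongly countable-dimensional, $\trind A=\trInd A=\omega$, and $B$ is not
countable-dimensional.
\end{thrm}

By Kozlowski's theorem, $\omega$ is the least possible value here. The construction
also removes every bound from Dijkstra's result.

\begin{corllr}
For every countable ordinal $\alpha\geq\omega$ there is a hereditary shape
equivalence $X\to Y$ of strongly countable-dimensional compacta with
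$\trind X=\omega$ and $\trind Y=\alpha$. The same holds for $\trInd$.
\end{corllr}

The space $B$ has to be a $C$-compactum which is not countable-dimensional.
The classical space of this kind, Pol's compactum \cite{p1}, cannot be used
(Proposition \ref{P:her}), and Section 2 provides other ones. Given a sequence of open
subsets $U_a$ of the Hilbert cube, we drill holes in $U_a$, as in Menger's
construction, so that what remains of $U_a$ looks more and more like a polyhedron of
dimension $a+1$ as we approach the boundary. These holes do not touch the boundary of $U_a$
itself, and for this reason the remaining compactum is never countable-dimensional.
In Section 3 we use the thinness of $U_a$ to separate it from its complement by
inserting a finite-dimensional union of cones. Collapsing the cones is the
essential part of the map $q$.

\section{$C$-compacta which are not countable-dimensional}

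Spaces are separable and metrizable. Maps are continuous, while functions need
not be. A closed set $L\subset X$ is a \emph{partition} between two sets if
$X\setminus L$ is the union of two disjoint open sets, one containing each of
them. We put $\trInd\emptyset=-1$, and $\trInd X\leq\alpha$ if any two disjoint
closed subsets of $X$ admit a partition $L$ with $\trInd L<\alpha$. The definition of
$\trind$ is the same, with one of the sets a point. In particular,
$\trInd X\leq\omega$ means that the partitions can be chosen finite-dimensional.
A space is a \emph{$C$-space} \cite{ag} if for any open covers
$\omega_1,\omega_2,\dots$ there are disjoint open families $\gamma_n$ refining
$\omega_n$ whose union is a cover.

The following standard facts will be used freely (see \cite{en}). A
countable-dimensional space is a countable union of zero-dimensional subspaces
and is a $C$-space. A union of two $C$-subspaces is a $C$-space. Between two
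disjoint closed sets there is a partition missing any given zero-dimensional
subspace. A disjoint family of relatively open subsets of a subspace extends to a
disjoint open family of the whole space.

Let $\I=[0,1]$, $\N=\{1,2,\dots\}$, and let $Q=\I^{\N}$ have the metric
$\rho(x,y)=\max_i2^{-i}|x_i-y_i|$. For $J\subset\N$ we put
$Q_J=\{x\in Q: x_i=0\text{ for }i\notin J\}$. A \emph{cube of level} $s\in\N$ is a product
$\prod_i\Delta_i\subset Q$ in which $\Delta_i=\{0\}$ for $i>s$, and each $\Delta_i$ with
$i\leq s$ is either a point of $2^{-s}\Z$ or a closed interval joining two
consecutive such points. The cubes of level $s$ have diameter less than $2^{-s}$ and form a finite cell
complex $T_s$. A subdivision of $T_s$ is a subcomplex of $T_{s+1}$.

Let $D(s,m)$ be the open set of all $x\in Q$ such that
$\operatorname{dist}(x_i,2^{-s}\Z)>2^{-s-2}$ for at least $m+1$ indices $i\leq s$.
A cube of dimension $\leq m$ has at most $m$ non-constant coordinates. Hence
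\begin{equation}\label{E:miss}
\overline{D(s,m)}\text{ misses every cube of dimension }\leq m\text{ and level }\leq s.
\end{equation}
For an open set $U\subset Q$ let $d_U(x)=\min\{1/2,\rho(x,Q\setminus U)\}$, with
$d_Q=1/2$. For $a,n\in\N$ we define the \emph{shells} and the \emph{holes}
\[
S_n(U)=\{x:2^{-n-1}<d_U(x)<2^{-n+1}\},\qquad O_n(U,a)=S_n(U)\cap D(a+n,a+1),
\]
and we put
\[
Y(U,a)=Q\setminus\bigcup_{n}O_n(U,a),\qquad G(U,a)=\bigcup_n\overline{O_n(U,a)}.
\]
The shells cover $U$, and their closures form a locally finite family in $U$.
So $G(U,a)$ is a relatively closed subset of $U$. The set $Y(U,a)$ is compact. By
\eqref{E:miss}, the origin of $Q$ does not belong to $G(U,a)$.

\begin{lem}\label{L:thin}
The set $U\cap Y(U,a)$ is covered by $2a+4$ disjoint families of relatively open
sets such that $\diam V\leq 4d_U(y)$ whenever $V$ is a member of one of them and $y\in V$.
\end{lem}

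\begin{proof}
Fix $n$ and let $s=a+n$. Let $\theta\colon\I\to\I$ be the map which fixes the
points of $2^{-s}\Z$ and, on each interval between consecutive such points, is
constant on the first and last quarters and linear on the middle half. Put
$r(x)=(\theta(x_1),\dots,\theta(x_s),0,0,\dots)$. Then $\rho(r(x),x)\leq2^{-s-1}$, and
$r$ maps $S_n(U)\cap Y(U,a)$ into the $(a+1)$-skeleton of $T_s$. This skeleton is covered
by $a+2$ disjoint families of relatively open sets of diameter $\leq2^{-n}$.
Their preimages in $S_n(U)\cap Y(U,a)$ have diameter $\leq 2^{-n+1}$, and
$2^{-n+1}<4d_U(y)$ for $y\in S_n(U)$. Different shells whose indices have the same
parity are disjoint. So the even shells together need $a+2$ families, and so do the odd ones.
\end{proof}

For a sequence $\U=\{U_a:a\in\N\}$ of open subsets of $Q$ we consider the nonempty compactum
\[
Y(\U)=\bigcap_{a\in\N}Y(U_a,a).
\]

\begin{pro}\label{P:C}
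If $\U$ contains a base of $Q$, then $Y(\U)$ is a $C$-space.
\end{pro}

\begin{proof}
Let $Y=Y(\U)$. Given open covers $\omega_n$ of $Y$, choose $\varepsilon_n>0$ such that every subset of $Y$ of
diameter $<\varepsilon_n$ lies in a member of $\omega_n$. Cover $Y$ by
sets $U_a$, $a\in F$, of diameter $<\varepsilon_1$, where $F$ is finite. Put $k=\sum_{a\in F}(2a+4)$ and
$\varepsilon=\min\{\varepsilon_2,\dots,\varepsilon_{k+1}\}$. By Lemma \ref{L:thin}, the
relatively open set
\[
R=\{y\in Y:0<d_{U_a}(y)<\varepsilon/4\text{ for some }a\in F\}
\]
is covered by $k$ disjoint families of open subsets of $Y$ of diameter
$<\varepsilon$. These refine $\omega_2,\dots,\omega_{k+1}$. Each $U_a$, $a\in F$, has a clopen trace on
$Y\setminus R$. Thus $Y\setminus R$ is a finite disjoint union of compacta of
diameter $<\varepsilon_1$, and it is covered by a disjoint open family refining $\omega_1$.
\end{proof}

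We now turn to the lower estimate. Let $C_*$ be the direct limit, under
subdivision, of the cellular chain complexes $C_*(T_s;\Z/2)$. The support $|c|$ of a
chain $c$ is the union of its cubes; it is compact and does not depend on the level.
For an arbitrary $E\subset Q$ the chains with $|c|\subset E$ form a subcomplex $C_*(E)$.
For a compact $L\subset Q$ we put
\[
C_*(E|L)=C_*(E)/C_*(E\setminus L)
\]
and denote the homology of this complex by $H_*(E|L)$. It vanishes if $L\cap E=\emptyset$.

The next lemma is the minimal carrier argument from Alexandroff's theory of
Cantor manifolds. Its use for showing that a set is infinite-dimensional, or not
countable-dimensional, is familiar from the theory of homological $Z$-sets
\cite{dw}, \cite{bck}. In our application the set $E$ will change at each step.

\begin{lem}\label{L:min}
If $H_j(E|L)\neq0$, then there is a nonempty compactum $K\subset L$ such that
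$H_j(E|K)\neq0$, and $H_{j+1}(E|K_0\cap K_1)\neq0$ whenever $K$ is the union of two
proper closed subsets $K_0$ and $K_1$.
\end{lem}

\begin{proof}
Let $c\in C_j(E)$ represent a nonzero element of $H_j(E|L)$. For a compact $K\subset L$, the class of $c$
in $H_j(E|K)$ is zero if and only if $|c+\partial b|\cap K=\emptyset$ for some
$b\in C_{j+1}(E)$. Supports are compact, so if this happens for the intersection
of a nested family of compacta, then it happens for one of them. By Zorn's lemma there is a
minimal $K$ for which the class of $c$ is nonzero. Clearly $K\neq\emptyset$.

Let $K=K_0\cup K_1$ as in the statement. If the support of a chain misses
$K_0\cap K_1$, then after a fine subdivision none of its cubes meets both $K_0$ and
$K_1$. Therefore
\[
C_*(E\setminus K_0)+C_*(E\setminus K_1)=C_*(E\setminus(K_0\cap K_1)).
\]
The intersection of the two summands is $C_*(E\setminus K)$. We obtain the Mayer--Vietoris sequence
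\[
H_{j+1}(E|K_0\cap K_1)\to H_j(E|K)\to H_j(E|K_0)\oplus H_j(E|K_1).
\]
By minimality, the second arrow sends the class of $c$ to zero. So the first group is nontrivial.
\end{proof}

\begin{thm}\label{T:ncd}
Let $\U$ be any sequence of open subsets of $Q$ and let $J\subset\N$ be infinite. Then
$Y(\U)\cap Q_J$ is not countable-dimensional.
\end{thm}

\begin{proof}
Put $G_a=G(U_a,a)$ and $E_a=Q_J\setminus\bigcup_{b\geq a}G_b$. Then
$E_a=E_{a+1}\setminus G_a$ and $E_1\subset Y(\U)\cap Q_J$.
By \eqref{E:miss}, a cube of level $s$ and dimension $\leq a+1$ can meet
$\overline{O_n(U_b,b)}$, where $b\geq a$, only if $b+n<s$. This leaves finitely many pairs
$(b,n)$. Consequently,

\smallskip
\noindent $(*)$\quad if $P\subset Q_J$ is a finite union of cubes of dimension $\leq a+1$, then
$P\cap G_a$ and $P\setminus E_a$ are compact.

\medskip
{\em Claim $1$. $H_{a-1}(E_a|\{y\})=0$ for every $y\in Q$ and $a\in\N$.}

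\medskip
Let $c\in C_{a-1}(E_a)$ be a chain of level $s$ with $y\notin|\partial c|$. Choose
$i\in J$ with $i>s$. For a dyadic rational $\varepsilon\in(0,1]$, let
$c\times[0,\varepsilon]$ and $c\times\{\varepsilon\}$ be the chains obtained by replacing
the $i$-th factor $\{0\}$ in each cube of $c$ by $[0,\varepsilon]$ and $\{\varepsilon\}$. Then
\[
c+\partial(c\times[0,\varepsilon])=c\times\{\varepsilon\}+(\partial c)\times[0,\varepsilon].
\]
By $(*)$, the set $|c\times[0,1]|\setminus E_a$ is compact, and it misses $|c|$. So
$c\times[0,\varepsilon]\in C_a(E_a)$ for small $\varepsilon$. If $\varepsilon$ is small and
different from $y_i$, the support of the right-hand side misses $y$. Hence $c$ represents zero.

\medskip
{\em Claim $2$. If $L$ is compact and $L\cap G_a=\emptyset$, then
$H_a(E_a|L)\cong H_a(E_{a+1}|L)$.}

\medskip
The natural chain map $C_*(E_a|L)\to C_*(E_{a+1}|L)$ is injective, and it suffices to show that
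it is onto in degrees $j\leq a+1$. Let $c\in C_j(E_{a+1})$. By $(*)$, the set $|c|\cap G_a$ is compact,
and it is disjoint from $L$. Subdivide $c$ so that no cube meets both of these sets, and discard
the cubes meeting $G_a$. The resulting chain belongs to $C_j(E_a)$ and
differs from $c$ by an element of $C_j(E_{a+1}\setminus L)$.

\medskip
Suppose now that $Y(\U)\cap Q_J=\bigcup_{a\in\N}M_a$, with each $M_a$ at most zero-dimensional. We
construct compacta $L_1\supset L_2\supset\cdots$ such that
\begin{equation}\label{E:ind}
H_{a-1}(E_a|L_a)\neq0\quad\text{and}\quad L_{a+1}\cap M_a=\emptyset .
\end{equation}
Let $L_1=Y(\U)\cap Q_J$. Then $C_*(E_1|L_1)=C_*(E_1)$. The origin lies in $E_1$ and
is not a boundary, since the boundary of a $1$-chain has an even number of points. So $H_0(E_1|L_1)\neq0$.

Given $L_a$, take $K\subset L_a$ as in Lemma \ref{L:min}, for $E=E_a$ and $j=a-1$. By Claim 1, $K$ has
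at least two points. Since $G_a$ is a closed subset of the open set $U_a$, there is a
nonempty relatively open set $W\subset K$ which is either contained in $G_a$ or disjoint from $G_a$.
Shrinking it, we may assume that $W\neq K$. Pick $x\in W$, and let $L_{a+1}$ be a
partition in $K$ between $x$ and $K\setminus W$ which misses $M_a$. Then $L_{a+1}\subset W$,
and $L_{a+1}$ is the intersection of two proper closed subsets of $K$ covering $K$. Hence
$H_a(E_a|L_{a+1})\neq0$. In particular $L_{a+1}$ meets $E_a$, so $W$ is not contained in $G_a$.
Thus $L_{a+1}\cap G_a=\emptyset$, and Claim 2 gives $H_a(E_{a+1}|L_{a+1})\neq0$.

By \eqref{E:ind} all the $L_a$ are nonempty. A point of their intersection belongs to no $M_a$,
which is a contradiction.
\end{proof}

\section{Cell-like maps}

We first describe how to insert cones along the boundary of a single open set. Fix a Cantor
set $\mathbb K\subset\I$ and a surjective map $\pi\colon\mathbb K\to Q$. For $a\in\N$ let
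$R_a=(\I^2)^k$, where $k=2a+4$. We write its points as $v=(t_i,u_i)_{i\leq k}$ and put
$|v|=\sum_it_i$. For $y\in Q$ let
\[
\Gamma_a(y)=\{(t_i,t_ic_i)_{i\leq k}:\ t_i\in\I,\ c_i\in\pi^{-1}(y)\}\subset R_a .
\]
The set-valued map $\Gamma_a$ has a compact graph. Each $\Gamma_a(y)$ is star-shaped
with respect to $0$. A nonzero $v\in\Gamma_a(y)$ determines $y$, because $y=\pi(u_i/t_i)$
for any $i$ with $t_i>0$.

\begin{lem}\label{L:cone}
Let $U\subset Q$ be open and $Z=Y(U,a)$. There is a function $\varphi\colon Z\to R_a$
which vanishes on $Z\setminus U$, is continuous on $Z\cap U$ with $|\varphi|=1$ there, and for which the set
\[
\Phi=\{(y,\varphi(y)):y\in Z\cap U\}\cup\{(y,v):y\in Z\setminus U,\ v\in\Gamma_a(y)\}
\]
is compact.
\end{lem}

\begin{proof}
Let $\V_1,\dots,\V_k$ be the families from Lemma \ref{L:thin}, and let $t_1,\dots,t_k$ be a
partition of unity on $Z\cap U$ with $t_i=0$ outside $\bigcup\V_i$. Define
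$c_i\colon\bigcup\V_i\to\mathbb K$ to be constant on each $V\in\V_i$, with value in
$\pi^{-1}(V)$. The product $t_ic_i$, extended by zero, is continuous on $Z\cap U$. Put
$\varphi=(t_i,t_ic_i)_{i\leq k}$ on $Z\cap U$ and $\varphi=0$ on $Z\setminus U$.

It remains to consider a sequence $y_n\in Z\cap U$ with $y_n\to y\notin U$ and
$\varphi(y_n)\to v=(\tau_i,u_i)_{i\leq k}$. If $\tau_i=0$, then $u_i=0$. If $\tau_i>0$, then
$c_i(y_n)\to u_i/\tau_i$ and $\rho(\pi(c_i(y_n)),y_n)\leq4d_U(y_n)\to0$, so
$u_i/\tau_i\in\pi^{-1}(y)$. Hence $v\in\Gamma_a(y)$.
\end{proof}

\begin{pro}\label{P:res}
There are a sequence $\U$ of open subsets of $Q$ containing a base of $Q$, a compactum
$X$ with $\trInd X\leq\omega$, and a cell-like map $f\colon X\to Y(\U)$.
\end{pro}

\begin{proof}
Together with the sets $U_a$ we construct the following objects for $a\geq0$, where
$Z_0=Q$ and $Z_a=Z_{a-1}\cap Y(U_a,a)$:
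\begin{enumerate}
\item a compactum $X_a\subset Z_a\times R_1\times\dots\times R_a$, with the projection $f_a\colon X_a\to Z_a$;
\item a function $\sigma_a\colon Z_a\to X_a$ with $f_a\circ\sigma_a=\mathrm{id}$, whose image is denoted by $\Sigma_a$;
\item a compactum $F_a\subset X_a\setminus\Sigma_a$.
\end{enumerate}
Start with $X_0=Q$, $\sigma_0=\mathrm{id}$ and $F_0=\emptyset$. At step $a$ we are free to choose any open
set $U_a$. Let $\varphi_a$ and $\Phi_a$ be given by Lemma \ref{L:cone} for $U_a$, and let
$\lambda_a\colon X_{a-1}\to\I$ be a map with $\lambda_a^{-1}(0)=F_{a-1}$. Put
\begin{align*}
X_a&=\{(x,\lambda_a(x)v):x\in X_{a-1},\ (f_{a-1}(x),v)\in\Phi_a\},\\
\sigma_a(y)&=\bigl(\sigma_{a-1}(y),\ \lambda_a(\sigma_{a-1}(y))\,\varphi_a(y)\bigr).
\end{align*}
The projection $X_a\to X_{a-1}$ sends $\Sigma_a$ into $\Sigma_{a-1}$. So the preimage of $F_{a-1}$
misses $\Sigma_a$, and we are free to choose as $F_a$ any compact subset of $X_a\setminus\Sigma_a$
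containing this preimage.

Let $X$ be the inverse limit of the $X_a$, and let $f\colon X\to\bigcap_aZ_a=Y(\U)$ be the
projection. The first two claims hold however the choices are made.

\medskip
{\em Claim $1$. The map $f$ is cell-like.}

\medskip
Let $y\in Y(\U)$. The set $\{v:(y,v)\in\Phi_a\}$ is star-shaped with respect to $\varphi_a(y)$. So the homotopy
\[
(x,w)\mapsto\bigl(x,\ (1-\tau)w+\tau\lambda_a(x)\varphi_a(y)\bigr),\qquad\tau\in\I,
\]
is a deformation retraction of $f_a^{-1}(y)$ onto a copy of $f_{a-1}^{-1}(y)$. By induction each
$f_a^{-1}(y)$ is nonempty and contractible. Their inverse limit $f^{-1}(y)$ is therefore
nonempty and has trivial shape.

\medskip
{\em Claim $2$. The preimage of $F_a$ in $X$ is finite-dimensional.}

\medskip
Let $x=(y,v_1,\dots,v_a)\in X_a\setminus\Sigma_a$, and let $b$ be the first index for which $v_b$
differs from the corresponding coordinate of $\sigma_a(y)$. Then $y\notin U_b$, since over $U_b$ the
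coordinate $v_b$ is determined by the preceding ones. Hence $\varphi_b(y)=0$, and $x$ belongs to the
$\sigma$-compact set
\[
N_b=\{(y,v_1,\dots,v_a)\in X_a:y\notin U_b,\ v_b\neq0\}.
\]
On $N_b$ we have $v_b\in\Gamma_b(y)\setminus\{0\}$, so $v_b$ determines $y$. Thus the projection onto
the cube $R_1\times\dots\times R_a$ embeds every compact subset of $N_b$. By the countable sum
theorem, $N_1\cup\dots\cup N_a$ is finite-dimensional, and so is its subset $F_a$. At a point of $X$
lying over $F_a$ all the coordinates $v_b$, $b>a$, vanish. Therefore the preimage of $F_a$ in $X$
embeds in $F_a$.

\medskip
{\em Claim $3$. Suppose that $c$ steps have been made, and let $P_0,P_1$ be disjoint closed subsets
of $X_b$, $b\leq c$. Then the construction can be continued up to some step $a>c$ so that
$F_a$ contains a partition in $X_a$ between the preimages of $P_0$ and $P_1$.}

\medskip
Take a map $g\colon X_b\to\I$ equal to $0$ on $P_0$ and to $1$ on $P_1$, and put
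\[
W=\{y\in Z_b:g(\sigma_b(y))<1/2\}.
\]
The sets $U_1,\dots,U_b$ divide $Z_b$ into finitely many nonempty atoms $S$, on each of which all their
characteristic functions are constant. By induction on $b$, the function $\sigma_b$ is continuous on each atom.
So $W\cap S=U_S\cap S$ for some open $U_S\subset Q$. Use the sets $U_S$ as $U_{c+1},\dots,U_a$, and choose
$F_{c+1},\dots,F_{a-1}$ arbitrarily.

For $e\leq a$ and $(y,v_1,\dots,v_a)\in\Sigma_a$ we have $\lambda_e(y,v_1,\dots,v_{e-1})>0$, because
$F_{e-1}\cap\Sigma_{e-1}=\emptyset$. The quotient
\[
|v_e|\big/\lambda_e(y,v_1,\dots,v_{e-1})
\]
is thus continuous on $\Sigma_a$. It equals $1$ if $y\in U_e$ and $0$ otherwise. So
$\sigma_a(U_e\cap Z_a)$ is clopen in $\Sigma_a$. Since $W\cap Z_a$ is a Boolean combination of the sets
$U_e\cap Z_a$, $e\leq a$, both
\[
M_0=\sigma_a(W\cap Z_a)\quad\text{and}\quad M_1=\Sigma_a\setminus M_0
\]
are closed in $\Sigma_a$.

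Let $P_0',P_1'\subset X_a$ be the preimages of $P_0,P_1$. The composition of the projection $X_a\to X_b$ with $g$ is
$<1/2$ on $M_0$ and $\geq1/2$ on $M_1$. It follows that neither of the sets $P_0'\cup M_0$ and $P_1'\cup M_1$ meets
the closure of the other. So they have disjoint open neighborhoods in $X_a$. The complement of the
union of these neighborhoods is a partition between $P_0'$ and $P_1'$ which misses $\Sigma_a$, and we include it in $F_a$.

\medskip
We can now make the choices. As soon as $X_b$ is constructed, fix countably many pairs
of disjoint closed subsets of $X_b$ such that every pair of disjoint closed subsets of $X_b$ is contained,
termwise, in one of them. By the usual diagonal enumeration, we arrange that Claim 3 is applied
at some time to each of these pairs, for every $b$.

For $b=0$ the only atom is $Q$, and the set added to $\U$ is $W$, which satisfies
$P_0\subset W\subset Q\setminus P_1$. Hence $\U$ contains a base of $Q$. Two disjoint closed subsets of $X$
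have disjoint projections in some $X_b$. So there is a partition between them which lies
over some $F_a$, and it is finite-dimensional by Claim 2. Thus $\trInd X\leq\omega$.
\end{proof}

Next we define the absolute retract $A$. Let $\mathbb D$ be the dendrite obtained by
compactifying the infinite rooted binary tree by its Cantor set of ends $\{0,1\}^{\N}$. Give each
edge length one, and let $h\colon\mathbb D\to[0,\infty]$ be the distance from the root. The functions
\[
\beta_n(d)=\max\{0,\ 1-|h(d)-n+1|\},\qquad n\in\N,
\]
are continuous on $\mathbb D$ and vanish at the ends. Put
\[
A=\Bigl\{(d,w_1,w_2,\dots)\in\mathbb D\times\prod_{n\in\N}\I^n:\ w_n\in[0,\beta_n(d)]^n\text{ for all }n\Bigr\}.
\]
Truncating the coordinates retracts $\mathbb D\times\prod_n\I^n$ onto $A$, so $A$ is a compact $AR$.
The points of $A$ lying over the ends form a Cantor set, and the complement of this set is locally
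finite-dimensional. Hence $A$ is strongly countable-dimensional. A partition in $A$ which misses the Cantor set is
finite-dimensional, and $A$ contains cubes of all dimensions. Therefore $\trind A=\trInd A=\omega$.

\begin{lem}\label{L:tree}
Every nonempty compactum $X$ with $\trInd X\leq\omega$ is a cell-like image of a closed subset of $A$.
\end{lem}

\begin{proof}
There are closed covers $X=X_n^0\cup X_n^1$, $n\in\N$, such that each $L_n=X_n^0\cap X_n^1$ is
finite-dimensional, and for any $x\neq x'$ there is $n$ with $x\notin X_n^1$ and $x'\notin X_n^0$.
Inserting sufficiently many trivial covers $(X,\emptyset)$ into the sequence, we may assume that
$L_1\cup\dots\cup L_n$ embeds in $\I^n$ for every $n$. Extend these embeddings to maps $e_n\colon X\to\I^n$.

For $x\in X$ let $\Xi(x)$ be the set of all ends $\xi$ such that $x\in X_n^{\xi_n}$ for all $n$.
These sets are nonempty and pairwise disjoint, and $\Xi$ has a compact graph. Let $[\xi,\xi']$ be the
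arc, possibly degenerate, joining $\xi$ and $\xi'$ in $\mathbb D$. Put
\[
X'=\{(x,d)\in X\times\mathbb D:\ d\in[\xi,\xi']\text{ for some }\xi,\xi'\in\Xi(x)\}.
\]
In a dendrite the relation $d\in[\xi,\xi']$ is closed, so $X'$ is compact. The point inverses of the
projection $X'\to X$ are subcontinua of $\mathbb D$, hence contractible.

It suffices to show that the map $X'\to A$ given by
$(x,d)\mapsto\bigl(d,(\beta_n(d)e_n(x))_{n\in\N}\bigr)$ is injective. Let $d\in[\xi,\xi']$ with $\xi,\xi'\in\Xi(x)$.
If $d$ is an end, then $d\in\Xi(x)$, so $d$ determines $x$. Otherwise $\beta_n(d)>0$ for some $n$. Then
$h(d)<n$, so $\xi$ and $\xi'$ differ in one of the first $n$ places. This gives $x\in L_1\cup\dots\cup L_n$, and
$x$ is determined by $e_n(x)$.
\end{proof}

We need the following three known results.
\begin{enumerate}
\item[(I)] If a compactum $B$ is a cell-like image of a compact $ANR$, then every map into $B$ from a closed subset of a
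$C$-space extends over a neighborhood (Ancel \cite[Theorem C.5.9]{an1}; see also \cite[Proposition 3.4]{cv}).
\item[(II)] Every compactum $B$ embeds in a compact $AR$ $M$ such that $M\setminus B$ is a countable union of polyhedra \cite{kr}.
\item[(III)] A cell-like map $q\colon A'\to B$ between compact $ANR$'s is a hereditary shape equivalence, and
so a homotopy equivalence. Moreover, for every open $O\subset B$ and every open cover $\V$ of $O$ there is a map
$s\colon O\to q^{-1}(O)$ with $q\circ s$ $\V$-close to the identity (Haver \cite{ha} and Kozlowski; see \cite{an1}).
\end{enumerate}
If the compactum $B$ in (I) is a $C$-space, then so is the space $M$ from (II). By (I), $B$ is then a
neighborhood retract of $M$, and (III) applies. We record the conclusion.

\begin{lem}\label{L:AR}
If $q$ is a cell-like map of a compact $AR$ onto a $C$-space $B$, then $B$ is an $AR$ and $q$ is a
hereditary shape equivalence.\qed
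\end{lem}

\begin{thm}\label{T:main}
There is a cell-like map $q$ of $A$ onto a compact absolute retract $B$ which is not
countable-dimensional. The map $q$ is a hereditary shape equivalence.
\end{thm}

\begin{proof}
Let $f\colon X\to Y=Y(\U)$ be as in Proposition \ref{P:res}. By Lemma \ref{L:tree} there are a closed set
$X'\subset A$ and a cell-like map $g\colon X'\to X$. Consider the adjunction spaces
\[
A_1=A\cup_gX,\qquad B=A_1\cup_fY .
\]
They are compacta, and the quotient maps $A\to A_1$ and $A_1\to B$ are cell-like. Both
$A_1\setminus X$ and $B\setminus Y$ are homeomorphic to $A\setminus X'$, hence countable-dimensional.
The space $X$ is countable-dimensional, and $Y$ is a $C$-space by Proposition \ref{P:C}. So $A_1$ and $B$ are $C$-spaces.
Applying Lemma \ref{L:AR} twice, we see that $A_1$ and $B$ are $AR$'s and that both quotient maps are hereditary shape
equivalences. Their composition $q$ is then a hereditary shape equivalence, and in particular it is cell-like.
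Finally, $B$ contains $Y$, which is not countable-dimensional by Theorem \ref{T:ncd}.
\end{proof}

The Cantor set in $A$ cannot be replaced by a countable one. Indeed, suppose that a compactum is locally
finite-dimensional outside a countable closed set $K$, and that $q$ is a hereditary shape equivalence defined on it.
By Kozlowski's theorem the image is locally finite-dimensional outside $q(K)$, so it is strongly countable-dimensional.

The next proof uses the analyticity of the sets $\{K:\trInd K\leq\alpha\}$ in the hyperspace, an idea which
comes from Pol's work \cite{p2}.

\begin{thm}\label{T:ord}
For every countable ordinal $\alpha$ there is a cell-like map of $A$ onto a strongly
countable-dimensional compact absolute retract $B_\alpha$ with $\trind B_\alpha>\alpha$.
\end{thm}

\begin{proof}
We keep the notation of the preceding proof. Let $\mathcal K$ be the hyperspace of compact subsets of $Q$, with
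$\emptyset$ as an isolated point, and let $\mathcal A_\gamma=\{K\in\mathcal K:\trInd K\leq\gamma\}$.

\medskip
{\em Claim $1$. The set $\mathcal A_\gamma$ is analytic for every countable $\gamma$.}

\medskip
Fix countably many pairs $(P_0,P_1)$ of disjoint closed subsets of $Q$ such that every pair of disjoint closed sets is
contained in one of them. For $\gamma\geq 0$, a compactum $K$ belongs to $\mathcal A_\gamma$ if and only if for each of these pairs there
are $K_0,K_1\in\mathcal K$ with
\[
K=K_0\cup K_1,\quad K_0\cap P_1=K_1\cap P_0=\emptyset,\quad K_0\cap K_1\in\bigcup_{\delta<\gamma}\mathcal A_\delta .
\]
Union and intersection are Borel operations on $\mathcal K$, and $\mathcal A_{-1}=\{\emptyset\}$. So the claim follows by induction.

\medskip
{\em Claim $2$. For every countable $\gamma$ there is a strongly countable-dimensional compactum $Y'\subset Y$ with $\trInd Y'>\gamma$.}

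\medskip
Identify $\N$ with the set of all finite sequences of integers. For a tree $T$ of such sequences let
\[
Y_T=\bigl\{y\in Y:\{i:y_i\neq0\}\text{ is a chain in }T\bigr\}.
\]
The relation $y\in Y_T$ is closed in the product of $Q$ and the compact space of all trees. Hence $T\mapsto Y_T$ is a
Borel function into $\mathcal K$. If $T$ is well-founded, each point of $Y_T$ has finitely many nonzero coordinates, so $Y_T$ is
strongly countable-dimensional. If $T$ has an infinite branch $J$, then $Y_T\supset Y\cap Q_J$, and
$Y_T\notin\mathcal A_\gamma$ by Theorem \ref{T:ncd}. If the claim failed, the set of well-founded trees would therefore be equal to
$\{T:Y_T\in\mathcal A_\gamma\}$. The latter set is analytic by Claim 1, while the former is not (see \cite{ke}).

\medskip
Take $Y'$ as in Claim 2 for $\gamma=\omega\cdot\alpha$. Levshenko's inequality $\trInd\leq\omega\cdot\trind$ for
compacta (see \cite[Section 7.1]{en}) gives $\trind Y'>\alpha$. Let $B_\alpha$ be obtained by attaching $A$ to $Y'$ along
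the cell-like map $q^{-1}(Y')\to Y'$. It is the union of the closed set $Y'$ and of an open set homeomorphic to an open subset of $A$, so it is
strongly countable-dimensional. By Lemma \ref{L:AR} it is an $AR$, and $\trind B_\alpha\geq\trind Y'>\alpha$.
\end{proof}

\begin{cor}\label{C:ord}
For every countable $\alpha\geq\omega$ there is a hereditary shape equivalence of a closed set $X_\alpha\subset A$ with
$\trind X_\alpha=\omega$ onto a strongly countable-dimensional compactum $Y_\alpha$ with $\trind Y_\alpha=\alpha$.
The same holds for $\trInd$.
\end{cor}

\begin{proof}
A space whose transfinite dimension exceeds $\alpha$ contains a closed subset of transfinite dimension exactly
$\alpha$ (pass repeatedly to suitable partitions). Since $\trInd B_\alpha\geq\trind B_\alpha>\alpha$, we can find such a subset
$Y_\alpha\subset B_\alpha$ for either of the two dimensions. Let $X_\alpha$ be its preimage in $A$. The map
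$X_\alpha\to Y_\alpha$ is a hereditary shape equivalence by (III). The transfinite dimension of $X_\alpha$ is at most $\omega$,
and it is not finite by Kozlowski's theorem.
\end{proof}

Theorem \ref{T:main} does not extend to all $C$-compacta. The following proposition is essentially contained in
\cite{an2}; we include its short proof.

\begin{pro}\label{P:her}
Let $q\colon A'\to B$ be a cell-like map between compact $ANR$'s, where $A'$ is countable-dimensional. Then every subspace
$P$ of $B$ is a $C$-space.
\end{pro}

\begin{proof}
Let $\omega_1,\omega_2,\dots$ be families of open subsets of $B$, each covering $P$. Since $q^{-1}(P)$ is a $C$-space, there are
disjoint families $\gamma_n$ of open subsets of $A'$ which together cover $q^{-1}(P)$, such that for each $V\in\gamma_n$ the set
$q(V)$ lies in some $W_{n,V}\in\omega_n$. The union $\Omega$ of all the products $W_{n,V}\times V$ is open in $B\times A'$ and contains
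$\{y\}\times q^{-1}(y)$ for $y\in P$. By compactness, each $y\in P$ has an open neighborhood $O_y$ with
$O_y\times q^{-1}(O_y)\subset\Omega$. Apply (III) to the cover $\{O_y\}$ of $O=\bigcup_{y\in P}O_y$. We get a map $s\colon O\to A'$ whose
graph lies in $\Omega$. Then the families $\{W_{n,V}\cap s^{-1}(V):V\in\gamma_n\}$ are disjoint, refine $\omega_n$, and together cover $P$.
\end{proof}

Pol's compactum \cite{p1} is a $C$-space with a strongly infinite-dimensional subspace, so it embeds in no such $B$. Thus the
compacta which embed in an $ANR$ that is a cell-like image of a countable-dimensional compact $ANR$ form a class lying strictly between the
countable-dimensional compacta and the $C$-compacta. We do not know whether this class contains every compactum all of whose
subspaces are $C$-spaces. Nor do we know whether the point inverses in Theorem \ref{T:main} can be made finite-dimensional.

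\end{document}
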